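\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amsfonts,amssymb}
\usepackage{fullpage}

\newcommand{\cluster}{\mathcal{C}}
\newcommand{\ball}{\mathcal{B}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Coal}{\mathrm{Coal}}
\newcommand{\qed}{\hfill$\square$}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}

\begin{document}
\title{Long-range percolation on a Galton--Watson hierarchical lattice: chaos at the critical point}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider long-range percolation with edge probabilities $p_k=1-\exp(-\alpha/\beta^k)$ on the hierarchical lattice generated by a Galton--Watson tree. The offspring number takes only two values, whose ratio can be arbitrarily close to 1. We prove that the critical renormalisation flow can nevertheless be chaotic. For suitable parameters the critical cluster sizes have no scaling limit, the exponents of the susceptibility and of the percolation probability do not exist, or an arbitrarily small change of the shortest edges alters these exponents. In all these cases the phase transition is continuous, and we determine the exponent of the critical cluster size distribution.
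\end{abstract}

\section{Introduction and main results}

The hierarchical lattice $\Omega_N$ consists of the leaves of a regular tree in which every node has $N$ children. In long-range percolation on $\Omega_N$, two leaves whose most recent common ancestor is $k$ generations back are joined with probability $1-\exp(-\alpha/\beta^k)$. There is a non-trivial phase transition in $\alpha$ exactly when $N<\beta<N^2$ \cite{KMT,DG}, and it is continuous \cite{KMT}. Hutchcroft \cite{Hut1,Hut2} showed that the critical exponents take their mean-field values for $\beta<N^{4/3}$. For $\beta>N^{4/3}$ he computed the exponent $\delta=\log\beta/\log(N^2/\beta)$ of the cluster size distribution and proved that the rescaled critical cluster sizes are tight. They are expected to converge to a fixed point of a renormalisation map, see \cite[Section 7]{Hut2}.

Koval, Meester and Trapman \cite{KMT} asked what happens when the regular tree is replaced by a Galton--Watson tree. The resulting model is still monotone, and self-similar in law. The usual renormalisation picture therefore predicts that it has a scaling limit, that its critical exponents exist, and that they do not depend on the short edges. We show that each of these predictions can fail, even for trees that are almost regular.

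Periodic and chaotic renormalisation flows are known in physics for spin systems with competing interactions \cite{MBK,DEE}, and two-cycles have been found for aperiodic ferromagnets \cite{HPS}. In those models the flow acts on finitely many coupling constants. Here it acts on the law of a random list of cluster sizes, and most of our work goes into reducing it to an interval map. That correlated disorder can destroy mean-field behaviour was predicted in \cite{WH}.

Let $K$ be a bounded random variable with values in $\{1,2,\ldots\}$ and mean $m$. Let $\Omega^{(n)}$ be generation $n$ of a Galton--Watson tree with offspring distributed as $K$. The distance $d(v,w)$ is the number of generations back to the most recent common ancestor of $v$ and $w$. The {\em Galton--Watson hierarchical lattice} is the infinite version of this space, seen from a typical vertex $0$. We put $\ball_0=\{0\}$, and form $\ball_n$ from $\ball_{n-1}$ and $\hat K_n-1$ independent copies of $\Omega^{(n-1)}$, all at mutual distance $n$. The $\hat K_n$ are independent, with $\PP(\hat K_n=k)=k\PP(K=k)/m$. The lattice is $\bigcup_n\ball_n$. By induction, every function $f\ge0$ of a rooted metric space satisfies
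\begin{equation}\label{many}
\E f(\ball_n,0)=m^{-n}\,\E\sum_{v\in\Omega^{(n)}}f(\Omega^{(n)},v).
\end{equation}

Given the lattice, pairs at distance $k$ are joined independently with probability $p_k=1-e^{-J_k}$, where
$$
J_1=\kappa\alpha/\beta,\qquad J_k=\alpha/\beta^k\quad(k\ge2).
$$
The model proposed in \cite{KMT} has $\kappa=1$. We use the parameter $\kappa\in(0,1]$ only to test universality. Let $\cluster(0)$ be the cluster of $0$, and put
$$
\theta(\alpha)=\PP(|\cluster(0)|=\infty),\qquad \chi(\alpha)=\E|\cluster(0)|,\qquad \alpha_c=\inf\{\alpha:\theta(\alpha)>0\}.
$$
Here $\PP$ and $\E$ average over both the lattice and the edges. The critical exponents of $\chi$ and $\theta$ are the limits, as $\alpha\to\alpha_c$, of
$$
\gamma(\alpha)=-\frac{\log\chi(\alpha)}{\log(\alpha_c-\alpha)}\quad(\alpha<\alpha_c),\qquad
\hat\beta(\alpha)=\frac{\log\theta(\alpha)}{\log(\alpha-\alpha_c)}\quad(\alpha>\alpha_c).
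$$
For a list $x=(x_i)$ of non-negative numbers we write $S_k(x)=\sum_ix_i^k$ and $x^*=\max_ix_i$. Let $\zeta_n$ be the decreasing list of cluster sizes for percolation on $\Omega^{(n)}$ at $\alpha=\alpha_c$. We follow the flow by means of the scale-free ratio
$$
R_n=\frac{\E S_3(\zeta_n)}{(\E S_2(\zeta_n))^{3/2}}.
$$

Throughout the paper, $N$ is a large integer, $a,s>0$ and $q\in(0,1)$ are parameters, and
\begin{equation}\label{model}
\PP(K=N)=1-q,\qquad \PP\bigl(K=N+\lfloor sN^{2/3}\rfloor\bigr)=q,\qquad \beta=(aN^2)^{2/3}.
\end{equation}
On $\Omega_N$, the cases $a<1$ and $a>1$ would be mean-field and non-mean-field respectively.

\begin{thm}\label{nolimit}(no scaling limit)
Let $\kappa=1$. For every $a>0$ there are an $s$ and an open interval of values of $q$ on which, for all large $N$,
$$
R_n\le2\ \text{ for all even } n,\qquad R_n\ge3\ \text{ for all odd } n.
$$
For these parameters there are no constants $c_n>0$ such that $c_n\zeta_n$ converges in distribution in $\ell^2$ to a limit other than $0$.
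\end{thm}

\begin{thm}\label{noexp}(no critical exponents)
Let $\kappa=1$ and $a=1/100$, so that $\beta=(N/10)^{4/3}$. There is an $s$ such that, for every large $N$, there are uncountably many $q$ for which neither $\lim_{\alpha\nearrow\alpha_c}\gamma(\alpha)$ nor $\lim_{\alpha\searrow\alpha_c}\hat\beta(\alpha)$ exists.
\end{thm}

\begin{thm}\label{nouniv}(no universality)
Let $a=1/100$. There are $s$ and $q$ such that, for every large $N$, there are arbitrarily close $\kappa,\kappa'\in(0,1]$ with
$$
\limsup\gamma_\kappa<\liminf\gamma_{\kappa'},\qquad \limsup\hat\beta_\kappa<\liminf\hat\beta_{\kappa'},
$$
where the limits are taken at the respective critical points.
\end{thm}

\begin{thm}\label{delta}(continuity of the phase transition)
In the examples of Theorems \ref{nolimit}--\ref{nouniv} we have $0<\alpha_c<\infty$ and $\theta(\alpha_c)=0$. At $\alpha_c$,
$$
\PP(|\cluster(0)|\ge k)\asymp k^{-1/\delta},\qquad \delta=\frac{\log\beta}{\log(m^2/\beta)}.
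$$
\end{thm}

The symbol $\asymp$ means that the ratio of the two sides lies between positive constants, which may depend on the model. For $a<1$, Theorem \ref{delta} gives $\delta<2$. This cannot happen on $\Omega_N$ or on $\mathbb Z^d$, where $\delta\ge2$ by the inequalities of \cite{AB}.

The first three theorems come from a description of the critical flow. Let $\xi(t)$ be the limit in distribution, in $\ell^2$, of $n^{-2/3}$ times the decreasing list of component sizes of the random graph $G(n,n^{-1}+tn^{-4/3})$, see \cite{Aldous}. Put $f_k(t)=\E S_k(\xi(t))$. The function $f_2$ is a smooth increasing bijection from $\mathbb R$ to $(0,\infty)$, so we can define $H$ and $V$ on $(0,\infty)$ by
$$
H(y)=\frac{f_3(t)}{y},\qquad V(y)=\frac{f_2'(t)}{f_2(t)^2},\qquad\text{where } y=f_2(t)^{3/2}.
$$
For $b>0$ let
$$
\phi_b(g)=H(ag)+\frac{b}{g^3}.
$$

\begin{thm}\label{flow}(the critical flow)
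Fix $a>0$, $0<b_-\le b_+$ and $0<\kappa_-\le1$. There is a compact interval $I\subset(0,\infty)$ with the following property. For every $\varepsilon>0$ there is an $s$ such that, for all large $N$, all $b\in[b_-,b_+]$ and all $\kappa\in[\kappa_-,1]$, the model with $q=ab/(8s^3)$ has $0<\alpha_c<\infty$ and satisfies (a) and (b).
\begin{itemize}
\item[(a)] Each $R_n$ lies in $I$ and is continuous in $(b,\kappa)$, and
$$
|R_1-H(a\kappa^{3/2})-b\kappa^{-3/2}|\le\varepsilon,\qquad |R_{n+1}-\phi_b(R_n)|\le\varepsilon\quad(n\ge1).
$$
The ratios $\E[S_2(\zeta_n)^4]/(\E S_2(\zeta_n))^4$ are bounded.
\item[(b)] There are sequences $\alpha_n^-\nearrow\alpha_c$ and $\alpha_n^+\searrow\alpha_c$ with
$$
\chi(\alpha_n^-)\asymp(\beta/m)^n,\qquad \theta(\alpha_n^+)\asymp(\sqrt\beta/m)^n
$$
and
$$
\limsup_{n\to\infty}\frac1n\Bigl|\log|\alpha_n^\pm-\alpha_c|+\sum_{k<n}\log\frac{\beta V(aR_k)}{N}\Bigr|\le\varepsilon.
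$$
\end{itemize}
\end{thm}

The shape of $\phi_b$ has a simple explanation. A small value of $R_n$ means that $S_2(\zeta_n)$ is spread over many small clusters. A ball with $N$ children is then a slightly subcritical random graph on these clusters, and it multiplies $R_n$ by about $a$. A ball with more children is slightly supercritical. Its giant component has size proportional to $1/R_n$, and contributes a multiple of $R_n^{-3}$ to $R_{n+1}$. The sum of an increasing and a decreasing term produces a fold, and the fold produces chaos.

Sections 2 and 3 derive Theorems \ref{nolimit}--\ref{nouniv} from Theorem \ref{flow}. Section 4 reduces Theorems \ref{delta} and \ref{flow} to three lemmas, which are proved in Section 5. Section 6 lists what remains open.

\section{Proof of Theorem \ref{nolimit}}

We first collect what we need about the $f_k$. Janson and Spencer \cite[Section 3, Theorem 4.1 and Remark 4.4]{JS} proved that, for $k\ge2$,
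\begin{equation}\label{intensity}
f_k(t)=\frac1{\sqrt{2\pi}}\int_0^\infty x^{k-5/2}\,\Psi(x^{3/2})\exp\Bigl(-\frac{x^3}{24}-\frac{x(x-2t)^2}{8}\Bigr)dx,
\qquad f_3=2+2tf_2.
\end{equation}
Here $\Psi$ is continuous and positive, $\Psi(0)=1$, and $\Psi(y)\sim\frac12y^2e^{y^2/24}$ as $y\to\infty$. Differentiation gives $f_k'=\frac12f_{k+2}-tf_{k+1}$. Laplace's method, applied near $x=0$ and $x=2t$ respectively, gives
\begin{equation}\label{asymp}
f_k(t)\sim(2k-5)!!\,|t|^{3-2k}\quad(t\to-\infty),\qquad f_k(t)\sim(2t)^k\quad(t\to\infty).
\end{equation}
Janson and Warnke \cite[Theorem 1.3 and the comments after it]{JW} proved that $f_2'>0$ and that $f_2'(t)=O(t)$ as $t\to\infty$. They also proved that the expected size $\chi_n(p)$ of the component of a given vertex in $G(n,p)$ satisfies
\begin{equation}\label{JWconv}
n^{-1/3}\chi_n(p)\to f_2(t),\qquad n^{-5/3}\chi_n'(p)\to f_2'(t)\qquad\text{if } p=n^{-1}+(t+o(1))n^{-4/3}.
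\end{equation}

\begin{lem}\label{HV}
The functions $H$ and $V$ are continuous and positive, $H(y)\le y$, and $H(y)\to1$ as $y\to\infty$. As $y\to0$, we have $H(y)\sim y$ and $\log V(y)\sim-y^2$.
\end{lem}

\medskip\noindent
{\em Proof.}
By the tree-graph inequality \cite{AN}, the second moment of the size of the component of a vertex in $G(n,p)$ is at most $\chi_n(p)^3$. Fatou's lemma and (\ref{JWconv}) give $f_3\le f_2^3$, that is, $H(y)\le y$. The asymptotics of $H$ follow from (\ref{asymp}).

Now let $t=-T\to-\infty$, so that $y^2\sim T^{-3}$. The identity $f_3=2+2tf_2$ gives $f_2=T^{-1}-(\frac12+o(1))T^{-4}$. Differentiating the identity, and using $f_3'=\frac12f_5+Tf_4\sim3T^{-4}$, we find
$$
f_2'=\frac{f_2}{T}-\frac{f_3'}{2T}=T^{-2}-(2+o(1))T^{-5}.
$$
Hence $f_2'/f_2^2=1-(1+o(1))T^{-3}$.
\qed

\medskip\noindent
{\em Proof of Theorem \ref{nolimit} (given Theorem \ref{flow}).}
The function $H$ is bounded and tends to 1. So if $b_-\ge12$ is large enough, then for every $b\in[b_-,2b_-]$ the map $\phi_b$ sends each of the intervals $[\frac12,\frac32]$ and $[\frac14b_-,17b_-]$ into the interior of the other. We have $R_0=1$. Theorem \ref{flow}(a), with $\kappa=1$ and $\varepsilon$ small, shows that $R_n$ alternates between the two intervals.

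Let $Y_n=\zeta_n/(\E S_2(\zeta_n))^{1/2}$. Then $S_2(Y_n)$ has mean 1 and a bounded fourth moment. Suppose that $c_nY_n\to Y$ in distribution in $\ell^2$, with $\PP(Y\ne0)>0$. By the Paley--Zygmund inequality, $\PP(S_2(Y_n)\ge\frac12)$ is bounded away from 0, so $c_n$ is bounded. Uniform integrability now gives $c_n^2\to\E S_2(Y)>0$ and $c_n^3R_n\to\E S_3(Y)$. Then $R_n$ converges, which is a contradiction.
\qed

\section{Proof of Theorems \ref{noexp} and \ref{nouniv}}

We again assume Theorem \ref{flow}, and we take $a=1/100$. For small $b$, in the variable $x=b^{-1/4}g$, the map $\phi_b$ is close to $\phi(x)=x/100+x^{-3}$. Consider the intervals
$$
I_1=[0.5,\,2],\qquad I_2=[0.16,\,0.3],\qquad I_3=[40,\,220].
$$
At their endpoints we have
\begin{equation}\label{ends}
\begin{array}{lll}
\phi(0.5)>8,\quad&\phi(0.16)>244,\quad&\phi(40)<0.41,\\
\phi(2)=0.145,&\phi(0.3)<38,&\phi(220)>2.2.
\end{array}
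\end{equation}
By Lemma \ref{HV} we can fix $b_+\le220^{-4}$ such that, for all $b\le b_+$ and $x\in[0.16,220]$,
\begin{equation}\label{smallb}
|b^{-1/4}H(ab^{1/4}x)-ax|\le0.005,\qquad |\log V(ab^{1/4}x)+a^2b^{1/2}x^2|\le a^2b^{1/2}.
\end{equation}
We will apply Theorem \ref{flow} with this $b_+$, with $b_-$ and $\kappa_-$ chosen below, and with $\varepsilon\le a^2b_-^{1/2}$. Put $x_n=b^{-1/4}R_n$. Then
\begin{equation}\label{pseudo}
|x_{n+1}-\phi(x_n)|\le0.01\qquad\text{if } n\ge1 \text{ and } x_n\in[0.16,220].
\end{equation}

\medskip\noindent
{\bf Step 1.} We use the interval covering argument of Li and Yorke \cite{LY}. An {\em itinerary} is a sequence in $\{1,2,3\}$ that uses only the transitions
$$
1\to1,\qquad 1\to2,\qquad 2\to3,\qquad 3\to1.
$$
Let one of the parameters $b,\kappa$ range over a compact interval $T$, while the other is fixed. Suppose that $x_n(T)\supset I_i$ for some $n\ge1$. By continuity there is a compact subinterval $T'$ with $x_n(T')=I_i$. By (\ref{ends}), (\ref{pseudo}) and the intermediate value theorem, $x_{n+1}(T')\supset I_j$ for every allowed transition $i\to j$.

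We iterate this and intersect the nested intervals. It follows that, for every itinerary $i_n,i_{n+1},\ldots$ with $i_n=i$, there is a parameter in $T$ for which $x_k\in I_{i_k}$ for all $k\ge n$.

\medskip\noindent
{\bf Step 2.} Take a parameter as in Step 1, and put
$$
\Lambda_n^\pm=-\frac1n\log|\alpha_n^\pm-\alpha_c|,\qquad \bar x_n=\frac1n\sum_{k<n}x_k^2.
$$
Theorem \ref{flow}(b) and (\ref{smallb}) show that, for large $n$,
\begin{equation}\label{birkhoff}
\bigl|\Lambda_n^\pm-\log(\beta/N)+a^2b^{1/2}\bar x_n\bigr|\le3a^2b^{1/2}.
\end{equation}
In particular, for large $N$ the $\Lambda_n^\pm$ eventually lie between two positive constants. By Theorem \ref{flow}(b) again,
\begin{equation}\label{ratios}
\gamma(\alpha_n^-)=\frac{\log(\beta/m)+o(1)}{\Lambda_n^-},\qquad
\hat\beta(\alpha_n^+)=\frac{\log(m/\sqrt\beta)+o(1)}{\Lambda_n^+}\qquad(n\to\infty).
\end{equation}
Both logarithms are positive. While the itinerary stays at 1 we have $x_k^2\le4$. Over a loop $1,2,3$, the average of $x_k^2$ exceeds 500.

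\medskip\noindent
{\em Proof of Theorem \ref{noexp}.}
Let $\kappa=1$. Since $H(y)\le y$, we have $\phi_b(g)\le g/2$ for $g\ge40b^{1/4}$. So there is an $n_0\ge1$ for which the $n_0$-th iterate satisfies $\phi_{b_+}^{n_0}(1)<40b_+^{1/4}$. As $b\to0$, the number $\phi_b^{n_0}(1)$ has a positive limit. We can therefore choose $b_-<b_+$ with $\phi_{b_-}^{n_0}(1)>220b_-^{1/4}$. If $\varepsilon$ is small enough, both inequalities also hold for $R_{n_0}$, and then $x_{n_0}([b_-,b_+])\supset I_3$.

Choose an itinerary that starts at 3 and then alternates between stretches of 1's and stretches of loops. If the lengths of the stretches grow fast enough, then $\liminf\bar x_n\le4$ and $\limsup\bar x_n\ge500$ for the parameter $b$ given by Step 1. By (\ref{birkhoff}), neither $\Lambda_n^-$ nor $\Lambda_n^+$ converges. By (\ref{ratios}), neither $\gamma$ nor $\hat\beta$ has a limit. There are uncountably many such itineraries, and they give different values of $b$, hence of $q$.
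\qed

\medskip\noindent
{\em Proof of Theorem \ref{nouniv}.}
Let $b=b_-=b_+$, and let $T$ be the set of $\kappa$ for which $x=b^{-1/4}\kappa^{3/2}$ lies in $I_3$. By Theorem \ref{flow}(a) and (\ref{smallb}), we have $|x_1-x/100|\le0.02$. Hence $x_1(T)\supset I_1$.

Each visit to $I_1$ allows two transitions, and they lead to disjoint subintervals in Step 1. So there are arbitrarily many disjoint subintervals of $T$, each mapped onto $I_1$ by some $x_n$. Some of them are therefore arbitrarily short. In a short one, choose $\kappa$ with an itinerary that ends in $1,1,1,\ldots$, and $\kappa'$ with one that ends in $1,2,3,1,2,3,\ldots$. By (\ref{birkhoff}), the lower limit of $\Lambda_n^\pm$ for $\kappa$ exceeds the upper limit for $\kappa'$.

For $\alpha\in[\alpha_n^-,\alpha_{n+1}^-]$, monotonicity gives $\log\chi(\alpha)=n\log(\beta/m)+O(1)$, while $-\log(\alpha_c-\alpha)$ lies between $n\Lambda_n^-$ and $(n+1)\Lambda_{n+1}^-$. So the upper and lower limits of $\gamma$ are those in (\ref{ratios}). The same holds for $\hat\beta$, and the theorem follows.
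\qed

\section{Proof of Theorems \ref{delta} and \ref{flow}}

A {\em mass vector} is a finite list of positive numbers, and $x\cup y$ denotes concatenation. Given a mass vector $y$, join $i$ and $j$ with probability $1-\exp(-y_iy_j/N)$, independently for all pairs. Let $\Coal(y)$ be the decreasing list of the total masses of the components.

We write the percolation process as an iterated coalescent, following \cite{Hut2}. Let $r_k=J_k-J_{k+1}$, which is positive for large $N$. For each $k\ge d(v,w)$, give the pair $v,w$ an edge of {\em rank} $k$ with probability $1-e^{-r_k}$, independently. The union of these edges has the correct law. Let $X_n$ be the list of sizes of the clusters in $\Omega^{(n)}$ formed by the edges of rank at most $n$, multiplied by $\omega_n=(Nr_{n+1})^{1/2}$. Then $X_0=(\omega_0)$, and
\begin{equation}\label{recursion}
X_{n+1}\stackrel{d}{=}\lambda_n^{-1}\Coal(X_n^1\cup\cdots\cup X_n^K),\qquad \lambda_n=\omega_n/\omega_{n+1},
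\end{equation}
where the $X_n^j$ are independent copies of $X_n$, independent of $K$. Put $a_n=\lambda_n^3/N^2$. For $n\ge1$ we have $\lambda_n=\sqrt\beta$ and $a_n=a$, while $a_0\le a$ and $a_0\to a\kappa^{3/2}$ as $N\to\infty$. So all $a_n$ lie in a fixed interval $[a_-,a]$ with $a_->0$.

We control the tails of $X_n$ through the functionals
$$
F_x(u)=\sum_ix_i(1-e^{-ux_i}),\qquad \Gamma_\eta(x)=\sup_{u\ge0}\bigl(F_x(u)-\eta u\bigr).
$$
The function $F_x$ is concave, with $F_x(u)\le uS_2(x)$. So $\Gamma_\eta(x)=0$ if $S_2(x)\le\eta$. In the other direction,
\begin{equation}\label{S2}
S_2(x)^{1/2}\le2\bigl(\Gamma_\eta(x)+\sqrt\eta\bigr).
\end{equation}
To see this, put $c=\Gamma_\eta(x)+\sqrt\eta$. Taking $u=1/x^*$ gives $x^*/2\le\Gamma_\eta(x)+\eta/x^*$, so $x^*\le2c$. Taking $u=1/(2c)$ then gives $uS_2(x)/2\le\Gamma_\eta(x)+\eta u$, which implies (\ref{S2}).

Fix $\eta\in(0,\frac12]$, $A\ge2$, $Z\ge1$ and $I=[g_-,g_+]\subset(0,\infty)$. We write $\|\cdot\|_r$ for the $L^r$ norm of a random variable, and $\ell(x)=1+\Gamma_\eta(x)$. A random mass vector $X$ has {\em coordinates} $(z,g)$, defined by
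$$
\E S_2(X)=1+zN^{-1/3},\qquad \E S_3(X)=g.
$$
We call $X$ {\em regular} if
$$
|z|\le Z,\qquad g\in I,\qquad \|\Gamma_\eta(X)\|_8\le A,\qquad \|\Gamma_\eta(X)\|_{16}\le AN^{1/4}.
$$
The coordinates of $X_n$ are denoted by $(z_n,g_n)$. Finally, let $Q(x)=\sum_{i\ne j}x_i^2x_j^2$.

From now on, $o(1)$ refers to $N\to\infty$. Such terms, and the meaning of ``large $N$'', are uniform in $n$, $q$, $\kappa$ and the regular law. Constants $C$ do not depend on these or on $N$, unless we say otherwise.

The first lemma describes a single step. It allows one exceptional child $B$, which we need when we differentiate in $\alpha$.

\begin{lem}\label{onestep}
Let $X$ be regular and let $B$ be a fixed mass vector, possibly empty. Let $\sigma\in\{0,s\}$, and let $k$ be $N+\lfloor\sigma N^{2/3}\rfloor$ or one less. Let $\lambda^3=a'N^2$ with $a'\in[a_-,a]$, and put $X'=\lambda^{-1}\Coal(B\cup X^1\cup\cdots\cup X^k)$.
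\begin{itemize}
\item[(a)] For large $N$,
$$
\|\Gamma_\eta(X')\|_8\le A_0\bigl(1+N^{-1/3}\ell(B)\bigr),\qquad \|\Gamma_\eta(X')\|_{16}\le C\bigl(N^{1/6}+N^{-1/3}\ell(B)\bigr).
$$
The constant $A_0$ depends only on $\eta,s,I,a_-,a$ and an upper bound for $z$. In particular it does not depend on $A$.
\item[(b)] Let $N\to\infty$ along a sequence on which $\sigma$ is constant, $(a',z,g)$ converges, and $\ell(B)\le N^{1/5}$. Then
$$
X'\to(a'g)^{-1/3}\,\xi\bigl(g^{-2/3}(z+\sigma)\bigr)
$$
in distribution in $\ell^2$, where the parameters take their limiting values. The expectations of $S_2$, $S_3$ and $Q$ converge as well. Moreover, $\E Q(\xi(t))=f_2'(t)$.
\end{itemize}
\end{lem}

Now let $\sigma$ be random, equal to $s$ with probability $q$ and to 0 otherwise. Define
\begin{align*}
P_j(a',z,g)&=(a'g)^{-j/3}\,\E f_j\bigl(g^{-2/3}(z+\sigma)\bigr)\qquad(j=2,3),\\
P_Q(a',z,g)&=(a'g)^{-4/3}\,\E f_2'\bigl(g^{-2/3}(z+\sigma)\bigr).
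\end{align*}
By Lemma \ref{onestep}(b) and compactness, if $X_n$ is regular then
\begin{equation}\label{step}
\E S_j(X_{n+1})=P_j(a_n,z_n,g_n)+o(1),\qquad \E Q(X_{n+1})=P_Q(a_n,z_n,g_n)+o(1).
\end{equation}

\begin{lem}\label{deriv}
Let $D_n=\alpha\frac{d}{d\alpha}\E S_2(X_n)$. If $N$ is large and $X_0,\ldots,X_n$ are regular, then
$$
D_{n+1}=\frac{\lambda_n^2}{N}\bigl(P_Q(a_n,z_n,g_n)+o(1)\bigr)D_n,\qquad 0\le\alpha\frac{dg_n}{d\alpha}\le CD_n.
$$
\end{lem}

\begin{lem}\label{exit}
There is an absolute constant $\eta_0\in(0,\frac14]$ such that the following hold for large $N$ and $n\ge1$. The constants $c,C>0$ may depend on $N$ and $A$, but not on $n$, and they are locally uniform in $\alpha$.
\begin{itemize}
\item[(a)] If $\|\Gamma_{\eta_0}(X_n)\|_4\le\sqrt{\eta_0}$, then $\chi(\alpha)\le C(\beta/m)^n$.
\item[(b)] If $\PP(X_n^*>10)\ge0.99$, then $\theta(\alpha)\ge c(\sqrt\beta/m)^n$.
\item[(c)] If $\E\Gamma_{\eta_0}(X_n)\le A$, then $\PP(|\cluster(0)|\ge\beta^{n/2})\le C(\sqrt\beta/m)^n$.
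\end{itemize}
\end{lem}

\medskip\noindent
{\em Proof of Theorems \ref{delta} and \ref{flow} (given Lemmas \ref{onestep}--\ref{exit}).}

\medskip\noindent
{\bf Step 1.} We choose $I$ and $s$. Uniformly in $b\in[b_-,b_+]$, the function $\phi_b$ is bounded away from 0 on $(0,\infty)$ and is bounded on every half-line $[g_-,\infty)$. So we can choose $I$ such that its interior contains 1, all the sets $\phi_b(I)$, and all the numbers $H(a\kappa^{3/2})+b\kappa^{-3/2}$. We may assume that $\varepsilon$ is smaller than the distance from all of these to the boundary of $I$.

As a function of $z$, $P_2$ increases strictly from 0 to $\infty$. Let $\hat z(a',g)$ be the solution of $P_2=1$. Take $q=ab/(8s^3)$ and let $s\to\infty$. For $t=g^{-2/3}(z+s)$, (\ref{asymp}) and $f_2'(t)=O(t)$ give
$$
qf_2(t)\to0,\qquad qf_2'(t)\to0,\qquad qf_3(t)\to ab/g^2,
$$
uniformly on compact sets of $(z,g,b)$. Hence $f_2(g^{-2/3}\hat z)\to(a'g)^{2/3}$, and
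\begin{equation}\label{slimit}
P_3(a',\hat z,g)\to H(a'g)+\frac{ab}{a'g^3},\qquad \log P_Q(a',\hat z,g)\to\log V(a'g),
\end{equation}
uniformly in $a'\in[a_-,a]$, $g\in I$ and $b\in[b_-,b_+]$. Fix $s$ so large that both errors are at most $\varepsilon/2$.

\medskip\noindent
{\bf Step 2.} We choose $\eta$, $Z$ and $A$. Let $\eta=\eta_0$, and let $A_0^-$ be the constant of Lemma \ref{onestep}(a) for $z\le0$. Take $Z$ so large that, for all parameters under consideration,
\begin{itemize}
\item[(i)] $|\hat z(a',g)|\le Z-1$;
\item[(ii)] $2A_0^-\bigl(2P_2(a,-Z,g)/\eta\bigr)^{1/8}\le\sqrt\eta$;
\item[(iii)] $\PP\bigl((ag)^{-1/3}\xi(t)^*>10\bigr)>0.995$ for all $t\ge g_+^{-2/3}Z$.
\end{itemize}
For (iii), note that the number of entries of $\xi(t)$ above $t$ has mean tending to 1, by the intensity formula behind (\ref{intensity}). Its second factorial moment is at most $f_2'(t)/t^4\to0$. So $\PP(\xi(t)^*>t)\to1$. Finally, put $A=\max(2,2A_0)$, where $A_0$ is the constant for $z\le Z$.

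\medskip\noindent
{\bf Step 3.} We locate the critical point. The map $\alpha\mapsto\E S_2(X_n)$ is continuous and increases strictly from 0 to $\infty$. So the set of $\alpha$ with $|z_n|\le Z$ is an interval $T_n=[\alpha_n^-,\alpha_n^+]$, whose endpoints are continuous in $(b,\kappa)$. We claim that, for large $N$ and all $n$,
\begin{equation}\label{nested}
X_n\text{ is regular on }T_n,\qquad T_{n+1}\subset T_n,\qquad z_n=\hat z(a_n,g_n)+o(1)\text{ on }T_{n+1}.
\end{equation}
On $T_0$, the vector $X_0$ has a single entry $1+o(1)$, so it is regular. Suppose that $X_n$ is regular on $T_n$. By (\ref{step}) and (i), $\E S_2(X_{n+1})$ is at most $1-c$ at $\alpha_n^-$ and at least $1+c$ at $\alpha_n^+$, for some $c>0$ independent of $N$. Hence $T_{n+1}\subset T_n$. On $T_{n+1}$ we have $P_2(a_n,z_n,g_n)=1+o(1)$, which gives the last assertion in (\ref{nested}). Therefore
\begin{equation}\label{gstep}
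g_{n+1}=P_3\bigl(a_n,\hat z(a_n,g_n),g_n\bigr)+o(1)\qquad\text{on }T_{n+1}.
\end{equation}
This number lies in $I$ by Step 1. Lemma \ref{onestep}(a) now shows that $X_{n+1}$ is regular on $T_{n+1}$, which proves the claim.

By Lemma \ref{deriv}, $\inf_{T_n}D_n\to\infty$, so the $T_n$ shrink to a point. Let $n\ge1$. At $\alpha_n^-$ we use that $\Gamma_\eta$ vanishes unless $S_2>\eta$. The inequalities of H\"older and Markov, with (ii), give
$$
\|\Gamma_\eta(X_{n+1})\|_4\le\|\Gamma_\eta(X_{n+1})\|_8\;\PP\bigl(S_2(X_{n+1})>\eta\bigr)^{1/8}\le\sqrt\eta.
$$
At $\alpha_n^+$, (iii) and Lemma \ref{onestep}(b) give $\PP(X_{n+1}^*>10)\ge0.99$. By (\ref{many}) we always have $\chi\ge m^{-n}\omega_n^{-2}\E S_2(X_n)$. Together with the three parts of Lemma \ref{exit}, this shows that
$$
\chi(\alpha_n^-)\asymp(\beta/m)^n,\qquad\theta(\alpha_n^+)\asymp(\sqrt\beta/m)^n.
$$
In particular $\alpha_n^-\le\alpha_c\le\alpha_n^+$, so $\alpha_c$ is the common point of the $T_n$. It is both an increasing and a decreasing limit of continuous functions of $(b,\kappa)$, so it is continuous. Hence each $R_n$ is continuous too.

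\medskip\noindent
{\bf Step 4.} We complete the proof of Theorem \ref{flow}. Let $\alpha=\alpha_c$ and $n\ge1$. The clusters listed in $\zeta_n$ use edges of all ranks, which amounts to replacing $r_n$ by $J_n$. Up to a constant factor, $\zeta_n$ is thus obtained by applying (\ref{recursion}) to $\rho X_{n-1}$, where $\rho^2=J_n/r_n=1+O(1/\beta)$. Since
$$
\Gamma_{2\eta}(\rho x)=\rho\,\Gamma_{2\eta/\rho^2}(x)\le2\Gamma_\eta(x),
$$
the vector $\rho X_{n-1}$ is regular for $2\eta$, $2A$ and slightly larger $Z$ and $I$. Its coordinates are $(z_{n-1},g_{n-1})+o(1)$. Lemma \ref{onestep} gives $R_n=g_n+o(1)$, and with (\ref{S2}) it gives the bound on the fourth moments. Part (a) now follows from (\ref{gstep}) and (\ref{slimit}).

The second assertion of Lemma \ref{deriv} shows that $g_k$ varies by at most $2CZN^{-1/3}$ over $T_k$. So $g_k=R_k+o(1)$ on all of $T_k$. The first assertion, with (\ref{nested}) and (\ref{slimit}), gives
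$$
\Bigl|\log D_n-\sum_{k<n}\log\frac{\beta V(aR_k)}N\Bigr|\le\varepsilon n+C\qquad\text{on } T_n.
$$
The integral of $D_n/\alpha$ between $\alpha_c$ and $\alpha_n^\pm$ has absolute value between $\frac12N^{-1/3}$ and $2ZN^{-1/3}$, by (i) and (\ref{nested}). This proves (b).

\medskip\noindent
{\bf Step 5.} We prove Theorem \ref{delta} for all parameters of Theorem \ref{flow}. At $\alpha_c$ every $X_n$ is regular, so Lemma \ref{exit}(c) gives the upper bound. Entries below $g_-/4$ contribute at most $g_-/2$ to $\E S_3(X_n)\ge g_-$. Since $\E[S_3(X_n)^2]$ is bounded, the Cauchy--Schwarz inequality gives $\PP(X_n^*\ge g_-/4)\ge c>0$. By (\ref{many}),
$$
\PP\Bigl(|\cluster(0)|\ge\frac{g_-}{4\omega_n}\Bigr)\ge c\,m^{-n}\frac{g_-}{4\omega_n}.
$$
As $\omega_n\asymp\beta^{-n/2}$, this is the lower bound.
\qed

\section{Proofs of the three lemmas}

We use Rosenthal's inequalities. For i.i.d.\ non-negative $U_1,\ldots,U_k$ and $r\ge2$, they state that
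$$
\Bigl\|\sum_jU_j\Bigr\|_r\le C_r\bigl(k\|U_1\|_1+k^{1/r}\|U_1\|_r\bigr),\qquad
\Bigl\|\sum_j(U_j-\E U_j)\Bigr\|_r\le C_r\bigl(k^{1/2}\|U_1\|_2+k^{1/r}\|U_1\|_r\bigr).
$$

Given a mass vector $x$, let $\tau_i$ be independent exponential variables with rates $x_i$, and put
$$
M_x(u)=\sum_ix_i\mathbf 1(\tau_i\le u),\qquad G_\eta(x)=\sup_{u\ge0}\bigl(M_x(u)-\eta u\bigr).
$$
Then $F_x=\E M_x$, so $\Gamma_\eta(x)\le\E G_\eta(x)$. Also $G_{\eta+\eta'}(x\cup y)\le G_\eta(x)+G_{\eta'}(y)$. For $r\ge2$ and $u\le\infty$,
\begin{equation}\label{symm}
\Bigl\|\sup_{v\le u}|M_x(v)-F_x(v)|\Bigr\|_r\le C_r\Bigl\|\Bigl(\sum_ix_i^2\mathbf 1(\tau_i\le u)\Bigr)^{1/2}\Bigr\|_r.
\end{equation}
Indeed, by symmetrisation we may replace $M_x(v)-F_x(v)$ by $2\sum_i\pm x_i\mathbf 1(\tau_i\le v)$, with independent fair signs. Given the $\tau_i$ this is a martingale in $v$, and the inequalities of Doob and Khintchine apply. In particular,
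\begin{equation}\label{GGamma}
\|G_\eta(x)\|_r\le\Gamma_\eta(x)+C_rS_2(x)^{1/2}.
\end{equation}
When $x$ is random, these statements are applied conditionally on $x$.

The reason for using $G_\eta$ is that it behaves well under coalescence. The proof of this uses Sellke's construction of an epidemic \cite{Sellke}. A closely related representation of the multiplicative coalescent appears in \cite{MR}.

\begin{lem}\label{sellke}
Let $0<\vartheta<1$, $y'=\lambda^{-1}\Coal(y)$ and $\eta'=N\vartheta/(\lambda^2(1-\vartheta))$. Then $G_{\eta'}(y')$ is stochastically dominated by $G_{\vartheta N}(y)/(\lambda(1-\vartheta))$.
\end{lem}

\medskip\noindent
{\em Proof.}
Let entry $i$ become infected from outside at rate $y_i$, and let the infection spread instantly along edges. The infected mass, as a process in time $h$, is distributed as $M_{\Coal(y)}$. Reveal the edges of the infected entries one entry at a time. At each stage, a healthy entry $i$ has survived a total hazard $y_iu$, where $u$ is $h$ plus $1/N$ times the mass whose edges have been revealed. By lack of memory, we obtain the same process if we infect $i$ when $u$ reaches $\tau_i$.

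In this construction the infected mass at time $h$ is $M_y(u)$, for a $u$ with $h=u-M_y(u)/N$. Therefore
$$
M_{y'}(\lambda h)-\eta'\lambda h=\frac{M_y(u)}\lambda-\eta'\lambda\Bigl(u-\frac{M_y(u)}N\Bigr)=\frac{M_y(u)-\vartheta Nu}{\lambda(1-\vartheta)}.
$$
Now take the supremum over $h$.
\qed

\medskip\noindent
{\em Proof of Lemma \ref{onestep}(a).}
We write $C_0$ for constants with the dependence allowed for $A_0$. The constants $C$ may also depend on $A$ and $Z$. Choose $\vartheta$ in Lemma \ref{sellke} such that $\eta'=\eta$. Then $1-\vartheta$ and $1/(\lambda(1-\vartheta))$ are both at most $C_0N^{-1/3}$. Put $Y=X^1\cup\cdots\cup X^k$ and $\rho=\vartheta N-\eta$. We have $G_{\vartheta N}(B\cup Y)\le G_\eta(B)+G_\rho(Y)$, and $\|G_\eta(B)\|_{16}\le C_0\ell(B)$ by (\ref{GGamma}) and (\ref{S2}). So it suffices to show that
\begin{equation}\label{goal}
\|G_\rho(Y)\|_8\le C_0N^{1/3},\qquad\|G_\rho(Y)\|_{16}\le CN^{1/2}.
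\end{equation}

We start with the drift $e(u)=\rho u-\E F_Y(u)$, which is convex and vanishes at 0. By (\ref{S2}), $\E S_4(X)\le\E[S_2(X)^2]\le C$. Using $1-e^{-v}\le v-v^2/2+v^3/6$, we find a $u_1\in(0,1)$, independent of $N$, such that for $u\le2u_1$,
$$
\E F_X(u)\le(1+zN^{-1/3})u-\tfrac13g_-u^2,\qquad \E[M_X(u)^2]\le gu+u^2\E[S_2(X)^2]\le2g_+u.
$$
Hence $e(u)\ge\frac14Ng_-u^2-C_0N^{2/3}u$ for $u\le u_1$. For a suitable $u_0=C_0N^{-1/3}$ it follows that
\begin{equation}\label{drift}
e(u)\ge-C_0N^{1/3}\quad(u\le u_0),\qquad e(u)\ge\tfrac18Ng_-u\min(u,u_1)\quad(u\ge u_0).
\end{equation}

Next we bound the fluctuations. Let $u$ run through the numbers $2^i/N\le8A$, $i\ge0$, and put
$$
\Delta(u)=\sup_{v\le2u}|M_Y(v)-F_Y(v)|+2|F_Y(u)-\E F_Y(u)|.
$$
For $x=Y$ and time $2u$, the sum on the right of (\ref{symm}) is at most $\sum_jM_{X^j}(2u)^2$. Also $\|M_X(2u)\|_2\le C$ and $\|M_X(2u)\|_{16}\le CN^{1/4}$, by (\ref{GGamma}) and (\ref{S2}). The inequalities of Rosenthal and Jensen give
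$$
\|\Delta(u)\|_{16}\le C_0N^{1/2}\|M_X(2u)\|_2+CN^{5/16}\le
\begin{cases}C_0(Nu)^{1/2}+CN^{5/16}&\text{if }u\le u_1,\\ CN^{1/2}&\text{if }u\le8A.\end{cases}
$$
In the same way, $\|\Delta_\infty\|_{16}\le CN^{1/2}$, where
$$
\Delta_\infty=\sup_v|M_Y(v)-F_Y(v)|+\Bigl|\sum_j\bigl(\Gamma_\eta(X^j)-\E\Gamma_\eta(X)\bigr)\Bigr|.
$$

For $v\in[u,2u]$, concavity gives $F_Y(v)\le(v/u)F_Y(u)$. Hence
$$
M_Y(v)-\rho v\le\Delta(u)-(v/u)\,e(u).
$$
For $v\le1/N$ the left side is at most $\Delta(1/N)+4$. For $v\ge8A$ it is at most $\Delta_\infty-N/2$, because $F_Y(v)\le\sum_j\Gamma_\eta(X^j)+k\eta v$, $\rho-k\eta\ge N/4$ and $k\le3N/2$. Summing the $L^{16}$ norms of all the $\Delta$'s proves the second bound in (\ref{goal}).

For the first bound, the terms with $u\le u_0$ contribute at most $C_0N^{1/3}+CN^{5/16}\log N$. For the other terms we use $\Delta-e\le\Delta^2/e$ and $\|\Delta^2\|_8=\|\Delta\|_{16}^2$. By (\ref{drift}), a term with $u_0<u\le u_1$ contributes at most $C_0/u$ once $N$ is large, and these terms add up to at most $C_0N^{1/3}$. Only boundedly many terms remain, and each contributes at most $C$. Since $5/16<1/3$, this proves (\ref{goal}).
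\qed

\medskip\noindent
{\em Proof of Lemma \ref{onestep}(b).}
We use Proposition 4 of \cite{Aldous}, which says the following. Suppose that a sequence of mass vectors $x$ and numbers $\tau$ satisfies
$$
S_3(x)/S_2(x)^3\to1,\qquad \tau-1/S_2(x)\to t,\qquad x^*/S_2(x)\to0.
$$
Then the ordered component masses of the graph with edge probabilities $1-e^{-\tau x_ix_j}$ converge in distribution in $\ell^2$ to $\xi(t)$.

Let $Y=B\cup X^1\cup\cdots\cup X^k$. By (\ref{S2}), we have $S_2(B)\le4N^{2/5}$ and $\E[S_2(X)^4]\le C$. Chebyshev's inequality and a union bound show that, in probability,
$$
S_2(Y)=N+(z+\sigma+o(1))N^{2/3},\qquad S_3(Y)=(g+o(1))N,\qquad Y^*=o(N^{1/3}).
$$
So the three conditions hold in probability for $x=g^{1/3}N^{-2/3}Y$ and $\tau=g^{-2/3}N^{1/3}$, with $t=g^{-2/3}(z+\sigma)$. This gives the convergence in distribution. The functions $S_2$, $S_3\le S_2^{3/2}$ and $Q\le S_2^2$ are continuous on $\ell^2$, and they are uniformly integrable by part (a) and (\ref{S2}).

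In particular, this applies to $G(N,p)$, where $X$ is a single deterministic mass. By Russo's formula, the expectation of $Q$ of the component sizes of $G(N,p)$ equals $(1-p)N\chi_N'(p)$. So (\ref{JWconv}) gives $\E Q(\xi(t))=f_2'(t)$.
\qed

\medskip\noindent
{\em Proof of Lemma \ref{deriv}.}
Suppose that $v,w\in\Omega^{(n)}$ lie in different clusters of the edges of rank at most $n$. Let $x_v$ and $x_w$ be the corresponding entries of $X_n$, and let $B_{vw}$ be the list of the other entries. Define a measure on triples $(x,y,B)$ by
$$
\Pi_n(f)=\E\sum_{(v,w)}\bigl(J_{d(v,w)}-J_{n+1}\bigr)f(x_v,x_w,B_{vw}),
$$
where the sum is over all such ordered pairs. All rates, and also $\omega_n^2$, are proportional to $\alpha$. Russo's formula therefore gives
\begin{equation}\label{russo}
D_n=\E S_2(X_n)+\Pi_n(xy),\qquad \alpha\frac{dg_n}{d\alpha}=\frac32g_n+\frac32\Pi_n\bigl(xy(x+y)\bigr).
\end{equation}
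Write $\lambda=\lambda_n$. Separating rank $n+1$ from the lower ranks, we obtain
\begin{equation}\label{Pirec}
\Pi_{n+1}(f)=\frac{\lambda^2}{N}\,\E\sum_{i\ne j}x_ix_jf(x_i,x_j,B_{ij})+\Pi_n(\mathcal Lf).
\end{equation}
In the first term, the $x_i$ are the entries of $X_{n+1}$, and $B_{ij}$ lists those other than $x_i$ and $x_j$. To define $\mathcal L$, apply $\lambda^{-1}\Coal$ to $(x,y)\cup B\cup X_n^1\cup\cdots\cup X_n^{K-1}$. Let $\mathcal E$ be the event that $x$ and $y$ end up in different components. On $\mathcal E$, call the resulting triple $(x',y',B')$. Then
$$
\mathcal Lf(x,y,B)=\E\bigl[Kf(x',y',B')\mathbf 1_{\mathcal E}\bigr].
$$

We compute $\mathcal L$ by first forming $W=\lambda^{-1}\Coal(B\cup X_n^1\cup\cdots\cup X_n^{K-1})$. Put $\mu=\lambda/N$, which is of order $N^{-1/3}$, and note that $\lambda^{-1}=o(\mu)$. Given $W$, the mass $x$ attaches to $W_i$ with probability $1-e^{-\mu xW_i}$. The same rule holds for $y$, and all attachments are independent. Let $\tilde x$ be $x/\lambda$ plus the sum of the $W_i$ attached to $x$, and define $\tilde y$ likewise. On $\mathcal E$ we have $x'=\tilde x$ and $y'=\tilde y$, and $B'$ is a sublist of $W$.

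\medskip\noindent
{\bf Step 1.} To control large triples we use the weight
$$
\psi(x,y,B)=\ell\,w_\ell(x)\,w_\ell(y),\qquad \ell=\ell(B),\qquad w_\ell(x)=x^2+\ell^2\min(1,\ell x).
$$
It increases with $\ell$, and
\begin{equation}\label{psilow}
\psi\ge\tfrac14\ell\,xy(1+x)(1+y).
\end{equation}
We claim that
\begin{equation}\label{Lpsi}
\mathcal L\psi\le CN^{1/3}xy+C\psi.
\end{equation}

Write $\ell'=\ell(W)$ and $u=\mu x$. We have $F_W(v)\le\ell'+v$, and $S_2(W)\le4\ell'^2$ by (\ref{S2}). So $F_W(u)\le4\ell'\min(1,\ell'u)+u$. Given $W$, the variable $\tilde x$ is dominated by $u+M_W(u)$. Since $\ell'u\le w_{\ell'}(u)$, we get
\begin{align*}
\E[\tilde x^2\mid W]&\le2u^2+2F_W(u)^2+2W^*F_W(u)\le Cw_{\ell'}(u),\\
\E[\min(1,\ell'\tilde x)\mid W]&\le\ell'u+u\sum_iW_i\min(1,\ell'W_i)\le\ell'u+2uF_W(\ell')\le5\ell'u.
\end{align*}
The second expectation is also at most 1, so $\E[w_{\ell'}(\tilde x)\mid W]\le Cw_{\ell'}(u)$. As $\tilde x$ and $\tilde y$ are independent given $W$,
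$$
\mathcal L\psi\le CN\,\E\bigl[\ell'\,w_{\ell'}(\mu x)\,w_{\ell'}(\mu y)\bigr].
$$

If $\ell\le N^{1/5}$, then $\|\ell'\|_8\le C$ by Lemma \ref{onestep}(a). Using $w_{\ell'}(u)\le\ell'^3(u+u^2)$, we find $\mathcal L\psi\le CN\mu^2xy(1+\mu x)(1+\mu y)$. Since $N\mu^3\le a$, this and (\ref{psilow}) imply (\ref{Lpsi}).

If $\ell>N^{1/5}$, put $\varrho=\ell'/\ell$. Lemma \ref{onestep}(a) gives $\|\varrho\|_8\le CN^{-1/5}$. Also $w_{\ell'}(\mu x)\le(\mu^2+\varrho^2+\varrho^3)w_\ell(x)$. Hence
$$
\mathcal L\psi\le CN\,\E\bigl[\varrho(\mu^2+\varrho^2+\varrho^3)^2\bigr]\psi\le C\psi,
$$
and (\ref{Lpsi}) is proved.

Now consider the first term of (\ref{Pirec}), with $\ell=\ell(X_{n+1})$. We have $\sum_ix_iw_\ell(x_i)\le S_3(X_{n+1})+2\ell^2F_{X_{n+1}}(\ell)\le12\ell^3$. So for $f=\psi$ this term is at most $CN^{1/3}\E[\ell^7]\le CN^{1/3}$. Altogether,
\begin{equation}\label{rough}
\Pi_{n+1}(\psi)\le CN^{1/3}\bigl(1+\Pi_n(xy)\bigr)+C\,\Pi_n(\psi).
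\end{equation}

\medskip\noindent
{\bf Step 2.} Call a triple {\em small} if $x,y,\ell\le N^{1/5}$. On $\mathcal E$ no entry of $W$ is attached to both $x$ and $y$, so
$$
\E[x'y'\mathbf 1_{\mathcal E}\mid W]\le xy\bigl(\lambda^{-2}+2\lambda^{-1}\mu S_2(W)+\mu^2Q(W)\bigr).
$$
For a lower bound, let the triple be small and fix $i\ne j$. The probability that $x$ attaches to $W_i$ and $y$ attaches to $W_j$ is at least $\mu^2xyW_iW_j(1-\mu xW_i-\mu yW_j)$. Given this, $\mathcal E$ fails with probability at most
$$
xy/N+\mu yW_i+\mu xW_j+\mu^2xyS_2(W).
$$
All these error terms are at most $CN^{-2/15}\ell'^2$. Summing over $i\ne j$ gives
$$
\E[x'y'\mathbf 1_{\mathcal E}\mid W]\ge\mu^2xy\,\bigl(Q(W)-CN^{-2/15}\ell'^6\bigr).
$$
Write $P_Q=P_Q(a_n,z_n,g_n)$. By Lemma \ref{onestep}, on small triples
$$
\mathcal L(xy)=\frac{\lambda^2}{N}\bigl(P_Q+o(1)\bigr)xy.
$$
On all other triples, (\ref{psilow}) gives $xy\le4N^{-1/5}\psi$. Then (\ref{Lpsi}) gives $\mathcal L(xy)\le4\mathcal L\psi\le CN^{2/15}\psi$. By (\ref{Pirec}) and (\ref{step}),
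\begin{equation}\label{sharp}
\Pi_{n+1}(xy)=\frac{\lambda^2}N\Bigl[\bigl(P_Q+o(1)\bigr)\bigl(1+\Pi_n(xy)\bigr)+o(1)\,\Pi_n(\psi)\Bigr].
\end{equation}

\medskip\noindent
{\bf Step 3.} We show by induction that $\Pi_n(\psi)\le C_*D_n$, for a large constant $C_*$. This is trivial for $n=0$, as $\Pi_0=0$. Suppose it holds for $n$. We have $\E S_2(X_n)=1+o(1)$ and $\E S_2(X_{n+1})\le C$, so (\ref{russo}) and (\ref{sharp}) give the asserted formula for $D_{n+1}$. Since $P_Q$ is bounded below, $D_{n+1}\ge cN^{1/3}D_n$ for large $N$, where $c$ does not depend on $C_*$. By (\ref{rough}),
$$
\Pi_{n+1}(\psi)\le(2CN^{1/3}+CC_*)D_n\le C_*D_{n+1},
$$
provided that $C_*=3C/c$ and $N$ is large. This closes the induction. The bound on $dg_n/d\alpha$ follows from (\ref{russo}) and (\ref{psilow}).
\qed

\medskip
In the remaining proofs we assume that $N$ is so large that $K\le2N$. Let $\cluster^{(k)}$ be the cluster of $0$ formed by the edges of rank at most $k$. These clusters increase to $\cluster(0)$.

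\medskip\noindent
{\em Proof of Lemma \ref{exit}(a).}
Let $L\ge64$ be an absolute constant, fixed below, and put $\eta_0=1/(2L)$. Suppose that $\|\Gamma_\eta(X)\|_4\le\sqrt\eta$ for some $\eta\le\eta_0$. We show that this property is passed on to the next level, with a much smaller $\eta$. By (\ref{S2}), $\|S_2(X)\|_2\le16\eta$. Condition on $K$, and let $Y=X^1\cup\cdots\cup X^K$ and $\vartheta=L\eta$.

For $0\le i\le i_0=\lceil\log_2N\rceil$, put $u_i=2^{-i}\eta^{-1/2}$ and $\Delta_i=|F_Y(u_i)-\E F_Y(u_i)|$. We have $\|F_X(u_i)\|_2\le16\eta u_i$ and $\|F_X(u_i)\|_4\le2\sqrt\eta$. Therefore
$$
\E F_Y(u_i)\le32N\eta u_i\le\tfrac12\vartheta Nu_i,\qquad\|\Delta_i\|_4\le C_1\sqrt\eta\,\bigl(2^{-i}N^{1/2}+N^{1/4}\bigr),
$$
with $C_1$ absolute. So $F_Y(u)-\vartheta Nu$ is at most $\Delta_i$ on $[u_i/2,u_i]$, and at most $\Delta_{i_0}+32\sqrt\eta$ on $[0,u_{i_0}]$. For $u\ge u_0$ it is at most $\sum_j(\Gamma_\eta(X^j)-\E\Gamma_\eta(X))$. Adding these bounds and using (\ref{GGamma}), we get $\|G_{\vartheta N}(Y)\|_4\le C_2(N\eta)^{1/2}$, where $C_2$ is absolute and does not depend on $L$.

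Take $L=\max(64,4C_2^2)$. By Lemma \ref{sellke}, $X'=\beta^{-1/2}\Coal(Y)$ satisfies $\|\Gamma_{\eta'}(X')\|_4\le\sqrt{\eta'}$, where $LN\eta/\beta\le\eta'\le2LN\eta/\beta$. Iterating from $X_n$, we obtain
$$
\E[S_2(X_{n+j})^2]\le(2LN/\beta)^{2j}\qquad(j\ge0).
$$

Now raise the rate of the edges of rank $k+1$ continuously from 0 to $r_{k+1}$. Russo's formula, $Q\le S_2^2$ and monotonicity give
$$
\E S_2(X_{k+1})\le\frac m\beta\,\E S_2(X_k)+\frac\beta N\,\E[S_2(X_{k+1})^2].
$$
For large $N$ we have $(\beta/m)(2LN/\beta)^2<1$. Hence $(\beta/m)^j\E S_2(X_{n+j})\le C$ for all $j$. By (\ref{many}), $\chi=\lim_km^{-k}\omega_k^{-2}\E S_2(X_k)\le C(\beta/m)^n$.
\qed

\medskip\noindent
{\em Proof of Lemma \ref{exit}(b).}
This is a variant of the renormalisation argument in \cite{KMT}. Let $L_j=10\cdot2^j$ and $\delta_j=\PP(X_{n+j}^*\le L_j)$. Apply $\Coal$ to $N-1$ independent copies of $X_{n+j}$, and let $e_j$ be the probability that no component has mass above $NL_j/3$. For large $N$ we have $N/(3\sqrt\beta)\ge2$, so $\delta_{j+1}\le e_j$.

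Outside an event of probability $2^N\delta_j^{N/4}$, there are $k\ge2N/3$ copies with an entry above $L_j$. Suppose that no component contains more than half of these $k$ entries. Then they can be split into two groups, each of size at least $k/4$, with no edge between the groups. There are at least $N^2/12$ pairs across such a split, so
$$
e_j\le\bigl(2\delta_j^{1/4}\bigr)^N+\bigl(2e^{-L_j^2/12}\bigr)^N.
$$
Since $\delta_0\le1/100$, induction gives $e_j\le2^{-j-1}/100$ for all $j$, once $N$ is large.

Suppose that $\omega_{n+j}|\cluster^{(n+j)}|>L_j$. The rest of $\ball_{n+j+1}$ contains at least $N-1$ independent copies of $\Omega^{(n+j)}$. With conditional probability at least $1-e_j-e^{-L_j^2/3}$, they produce a component as above and $\cluster^{(n+j)}$ is joined to it. In that case the same inequality holds for $j+1$. The failure probabilities add up to less than $\frac12$. By (\ref{many}),
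$$
\theta\ge\tfrac12\,\PP\bigl(\omega_n|\cluster^{(n)}|>10\bigr)\ge m^{-n}\omega_n^{-1}\ge c(\sqrt\beta/m)^n.
$$
\qed

\medskip\noindent
{\em Proof of Lemma \ref{exit}(c).}
Consider the tree that generates $\Omega^{(n+j)}$, and condition on its first $j$ generations. The nodes of generation $j$ carry independent copies of $X_n$. Give each of them the value $\eta_v=\eta_0$. For an earlier node $v$, define recursively
$$
\vartheta_v=\frac1N\sum_{w\text{ child of }v}\eta_w,\qquad \eta_v=\frac{N\vartheta_v}{\beta(1-\vartheta_v)}.
$$
By induction, a node $i\ge1$ generations above generation $j$ has $\vartheta_v\le2\eta_0(4N/\beta)^{i-1}\le\frac12$. So the product of the factors $(1-\vartheta_v)^{-1}$ along any line of descent is bounded by a constant.

Let $X_v$ be the mass vector at $v$. Lemma \ref{sellke} and the subadditivity of $G$ give
$$
\E G_{\eta_v}(X_v)\le\frac1{\sqrt\beta\,(1-\vartheta_v)}\sum_{w\text{ child of }v}\E G_{\eta_w}(X_w).
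$$
In generation $j$ these expectations are bounded, by (\ref{GGamma}) and (\ref{S2}). If that generation has $U$ nodes, then at the root we have $\eta_v\le CU\beta^{-j}$ and $\E G_{\eta_v}(X_v)\le CU\beta^{-j/2}$. Averaging over the tree,
$$
\E F_{X_{n+j}}(u)\le Cm^j\bigl(\beta^{-j/2}+\beta^{-j}u\bigr).
$$
Take $h=\beta^{-n/2}$. By (\ref{many}),
$$
\E\bigl[1-e^{-h|\cluster^{(n+j)}|}\bigr]=\frac{\E F_{X_{n+j}}(h/\omega_{n+j})}{m^{n+j}\,\omega_{n+j}}\le C(\sqrt\beta/m)^n.
$$
Letting $j\to\infty$ finishes the proof.
\qed

\section{Possible generalizations}

Our results leave several questions open.

\begin{enumerate}
\item {\em Other parameters.} We need $N$ large and $\beta$ of order $N^{4/3}$, and the oscillations of $\gamma$ and $\hat\beta$ that we exhibit are small. Does chaos also occur for small offspring numbers, or for $\beta$ close to $m^2$? We also do not know whether the set of $q$ in Theorem \ref{noexp} can have positive Lebesgue measure.

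\item {\em General offspring distributions.} In our examples, rare dense balls keep the critical flow away from the mean-field regime. We conjecture that this always happens, so that the formula for $\delta$ in Theorem \ref{delta} holds for every bounded non-constant $K$ and all $m<\beta<m^2$.

\item {\em The regular lattice.} We do not settle whether the critical flow converges on $\Omega_N$ for every $N$. Theorem \ref{nolimit} with $a>1$ shows that a proof cannot rest only on monotonicity, self-similarity in law and the independence of disjoint balls, since our examples have all three properties.
\end{enumerate}

\end{document}
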